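\documentclass[11pt]{article}
\usepackage[a4paper,hmargin=2.8cm,vmargin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\TE}{(\mathrm{T}_{\mathcal{E}})}
\newcommand{\TLp}{(\mathrm{T}_{L^p})}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\id}{id}

\title{Property $(\mathrm{T})$ for pseudofunction algebras\\ via the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
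\maketitle

\begin{abstract}
We give a short proof of the theorem of Elki\ae{}r and Pooya that a locally compact group $G$ has (weak) property $\TE$ exactly when its symmetrized pseudofunction algebra $F^*_{\E}(G)$ does. The group and the class $\E$ of Banach spaces are arbitrary. The proof uses a single lemma, based on the Leibniz rule for commutators. The same lemma gives their characterization of property $\TLp$ for a discrete group $\Gamma$ in terms of $F^*_{\lambda_p}(\Gamma)$.
\end{abstract}

\section{Introduction}

Kazhdan's property $(\mathrm T)$, which dates from 1967 \cite{Kazhdan}, asks that almost invariant vectors in a unitary representation be accounted for by invariant ones. Bader, Furman, Gelander and Monod \cite{BFGM} made the same demand of isometric representations on the members of a class $\E$ of Banach spaces, and called the result property $\TE$.

For algebras, invariant vectors give way to central vectors in bimodules. This point of view is due to Connes and Jones \cite{Connes,ConnesJones} for von Neumann algebras, to Bekka \cite{Bekka} for unital $C^*$-algebras, and to Ng \cite{Ng} for general ones. In the absence of a unit, almost centrality is required to hold uniformly on strictly compact sets of multipliers. Ng showed that property $(\mathrm T)$ passes from a locally compact group $G$ to $C^*(G)$, and Bekka and Ng \cite{BekkaNg} proved the converse.

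Elki\ae{}r and Pooya \cite{EP} joined these two lines of work by defining property $\TE$ and weak property $\TE$ for Banach algebras (see Definition \ref{def:algebra}). Our purpose is to give a simpler proof of their main theorem.

\begin{introthm}[Theorem \ref{thm:main}]\label{A}
For every locally compact group $G$ and every class $\E$ of Banach spaces, these two conditions are equivalent:
\begin{enumerate}[(i)]
\item $G$ has (weak) property $\TE$,
\item $F^*_{\E}(G)$ has (weak) property $\TE$.
\end{enumerate}
One may replace $F^*_{\E}(G)$ by $F_{\E}(G)$ or by $L^1(G)$.
\end{introthm}

We also obtain their companion result for discrete groups. Here $L^p$ is the class of all $L^p$-spaces or, if the group is countable, the class of those over $\sigma$-finite measure spaces (see Remark \ref{rk:scope}).

\begin{introthm}[Theorem \ref{thm:discrete}]\label{B}
For a discrete group $\Gamma$ and $1\leq p<\infty$, property $\TLp$ holds for all or for none of $\Gamma$, $F^*_{L^p}(\Gamma)$ and $F^*_{\lambda_p}(\Gamma)$.
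\end{introthm}

The difficulty in Theorem \ref{A} is to pass from compact subsets of $G$ to strictly compact sets of multipliers. Lemma 3.10 in \cite{EP}, which follows Proposition 10 in \cite{BekkaNg}, does this by smoothing and renormalizing the given net of vectors, proving a four-term estimate for the new net, and transferring the conclusion back to the old one. We observe that no new net is needed. In the relevant bimodule, some element $u$ of the algebra acts on the right as the identity. For the commutator $[x,\xi]=x\cdot\xi-\xi\cdot x$, the Leibniz rule then reads
\[
[x,\xi]=[xu,\xi]-x\cdot[u,\xi].
\]
The left-hand side is a commutator with an arbitrary multiplier, while both commutators on the right are with elements of the algebra. It follows that the group and the algebra single out the same vectors and the same nets, and the two versions of Theorem \ref{A} are proved together.

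In a unital algebra one can take $u=1$, so the same lemma serves for Theorem \ref{B}. Thus we do without the separate results on unital algebras and on homomorphisms with dense range (Propositions 3.7 and 3.9 in \cite{EP}). Nor do we use Cohen's factorization theorem or the theorem on extending homomorphisms to multiplier algebras.

The bimodules below are the ones used in \cite{BekkaNg,EP}, and the two facts we need about strictly compact sets are those of Lemma 8 in \cite{BekkaNg}. Solving the Leibniz rule for the term with the multiplier is Johnson's device for extending derivations \cite{Johnson}. Bekka and Ng use an estimate of this kind, for a central element and a smoothed net, in their treatment of IN groups (Section 6.4 in \cite{BekkaNg}). Our contribution is to apply the rule with an element acting as a right identity, which reduces both theorems to Lemma \ref{lem:key}.

Section 2 fixes the definitions and verifies the standard constructions. Theorem \ref{A} is proved in Section 3, and Theorem \ref{B} in Section 4.

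\section{Preliminaries}

\subsection{Bimodules and multipliers}

Let $\A$ be a Banach algebra with a contractive approximate unit $(v_j)_j$. An \emph{$\A$-bimodule} is a Banach space $E$ with commuting contractive left and right actions of $\A$. It is \emph{essential} if the vectors $a\cdot\eta\cdot b$ span a dense subspace.

A \emph{multiplier} $x$ of $\A$ is a pair of maps $a\mapsto xa$ and $a\mapsto ax$ on $\A$ such that $a(xb)=(ax)b$. These maps are automatically linear and bounded, and $\|x\|$ is the larger of their norms. The multipliers form a unital Banach algebra $\M(\A)$ containing $\A$ as an ideal; see \cite{Daws} for background. The \emph{strict topology} is the weakest one for which $x\mapsto xa$ and $x\mapsto ax$ are norm continuous for all $a\in\A$.

Multipliers act on an essential bimodule $E$ by
\begin{equation}\label{eq:extend}
x\cdot\xi=\lim_j\,(xv_j)\cdot\xi,\qquad \xi\cdot x=\lim_j\,\xi\cdot(v_jx).
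\end{equation}
The limits exist because the operators involved have norm at most $\|x\|$ and, for $\xi=a\cdot\eta\cdot b$, the limits are $(xa)\cdot\eta\cdot b$ and $a\cdot\eta\cdot(bx)$. These expressions also show that $E$ becomes a unital $\M(\A)$-bimodule. We put $[x,\xi]=x\cdot\xi-\xi\cdot x$.

\subsection{Pseudofunction algebras and their bimodules}\label{sec:pseudo}

Let $G$ be a locally compact group with a left Haar measure and modular function $\Delta$. A \emph{representation} $(\pi,E)$ of $G$ is always strongly continuous and isometric, and $\pi(f)=\int f(s)\pi(s)\dd s$ for $f\in L^1(G)$. A class $\mathcal R$ of representations gives a seminorm $\|f\|_{\mathcal R}=\sup_{\pi\in\mathcal R}\|\pi(f)\|$ on $L^1(G)$, whose Hausdorff completion is the \emph{pseudofunction algebra} $F_{\mathcal R}(G)$. For the \emph{symmetrized} algebra $F^*_{\mathcal R}(G)$ one includes the dual representations in the supremum. This amounts to using the seminorm
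\[
\max\bigl\{\|f\|_{\mathcal R},\|\widetilde f\|_{\mathcal R}\bigr\},\qquad\text{where }\widetilde f(s)=\Delta(s^{-1})f(s^{-1}).
\]
The subscript $\E$ stands for the class $\Rep_{\E}(G)$ of all representations on spaces in $\E$, and the subscript $\lambda_p$ for the left regular representation on $L^p(G)$.

More generally, by a \emph{completion of $L^1(G)$} we mean its Hausdorff completion $\A$ for a submultiplicative seminorm with $\|f\|_{\A}\leq\|f\|_1$. Probability densities $v_j$ with supports shrinking to the identity form a contractive approximate unit of $\A$. For $s\in G$ and $f\in L^1(G)$,
\[
\|\delta_s*f\|_{\A}=\lim_j\|(\delta_s*v_j)*f\|_{\A}\leq\|f\|_{\A},
\]
and likewise on the right. So the point mass $\delta_s$ defines a multiplier of $\A$ of norm at most one. The map $s\mapsto\delta_s$ is multiplicative. It is strictly continuous, since translation is continuous on $L^1(G)$, whose image is dense.

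On an essential $\A$-bimodule $E$, the formula $s\cdot\xi\cdot t=\delta_s\cdot\xi\cdot\delta_t$ therefore gives commuting isometric left and right actions of $G$. They are strongly continuous and satisfy
\begin{equation}\label{eq:integral}
f\cdot\xi=\int_G f(s)\,s\cdot\xi\dd s,\qquad \xi\cdot f=\int_G f(s)\,\xi\cdot s\dd s,\qquad\text{for }f\in L^1(G).
\end{equation}
Indeed, by density we may take $\xi=g\cdot\eta\cdot h$ with $g,h\in L^1(G)$. The claims then follow from continuity of translation and the formulas $f*g=\int f(s)\,\delta_s*g\dd s$ and $h*f=\int f(s)\,h*\delta_s\dd s$. We call $\Ad(s)\xi=s\cdot\xi\cdot s^{-1}$ the \emph{conjugation representation} of the bimodule.

In the other direction, commuting strongly continuous isometric left and right actions of $G$ on $E$ define an $\A$-bimodule by \eqref{eq:integral}, provided both operators there have norm at most $\|f\|_{\A}$. It is essential because $v_j\cdot\xi\cdot v_j\to\xi$, and \eqref{eq:extend} shows that $\delta_s$ acts on each side as $s$ does.

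\subsection{Property $\TE$ for groups and algebras}

A net $(\xi_i)_i$ in a representation $(\pi,E)$ is \emph{almost invariant} if $\|\pi(s)\xi_i-\xi_i\|\to0$ uniformly for $s$ in each compact subset of $G$. A vector $\xi$ in an essential $\A$-bimodule is \emph{central} if $[a,\xi]=0$ for all $a\in\A$. A net $(\xi_i)_i$ is \emph{strictly almost central} if $\|[x,\xi_i]\|\to0$ uniformly for $x$ in each strictly compact subset of $\M(\A)$. We use the definitions of \cite{EP}.

\begin{defn}\label{def:group}
The group $G$ has \emph{property $\TE$} if, for every almost invariant net of unit vectors $(\xi_i)_i$ in a representation on a space in $\E$, there are invariant vectors $\eta_i$ with $\|\xi_i-\eta_i\|\to0$. It has \emph{weak property $\TE$} if the presence of such a net implies that of a non-zero invariant vector.
\end{defn}

\begin{defn}\label{def:algebra}
The algebra $\A$ has \emph{property $\TE$} if, for every strictly almost central net of unit vectors $(\xi_i)_i$ in an essential $\A$-bimodule $E\in\E$, there are central vectors $\eta_i$ with $\|\xi_i-\eta_i\|\to0$. It has \emph{weak property $\TE$} if the presence of such a net implies that of a non-zero central vector.
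\end{defn}

\begin{rk}
The definition in \cite{BFGM} asks instead that the quotient of $E$ by the space $E^\pi$ of invariant vectors have no almost invariant unit vectors. This is known to agree with Definition \ref{def:group} \cite{Tanaka}, and no countability is involved. To see this, let $q$ be the quotient map and write $\pi(s)\xi-\xi=\eta+\zeta$ with $\eta\in E^\pi$. Applying $\pi(s^k)$ and summing over $0\leq k<n$ gives $n\|\eta\|\leq2\|\xi\|+n\|\zeta\|$, so $\|\eta\|\leq\|\zeta\|$. Hence $\|\pi(s)\xi-\xi\|\leq2\|q(\pi(s)\xi-\xi)\|$, and a net is almost invariant exactly when its image under $q$ is. After rescaling, both definitions say that $q(\xi_i)\to0$ for every bounded almost invariant net $(\xi_i)_i$.
\end{rk}

\section{Property $\TE$ for pseudofunction algebras}

In this section we prove Theorem \ref{A}. Definitions \ref{def:group} and \ref{def:algebra} have the same form, so the task is to compare the vectors and the nets that appear in them.

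\begin{lem}\label{lem:key}
Let $\A$ be a completion of $L^1(G)$, and let $G$ act on an essential $\A$-bimodule $E$ by conjugation.
\begin{enumerate}[(i)]
\item Invariant vectors are central, and strictly almost central nets of unit vectors are almost invariant.
\item If some $u\in\A$ satisfies $\xi\cdot u=\xi$ for all $\xi\in E$, then both converses hold.
\end{enumerate}
\end{lem}

\begin{proof}
Since $G$ acts isometrically on the right, and by \eqref{eq:integral}, we have
\begin{equation}\label{eq:basic}
\|\Ad(s)\xi-\xi\|=\|[\delta_s,\xi]\|\qquad\text{and}\qquad[f,\xi]=\int_Gf(s)\,[\delta_s,\xi]\dd s.
\end{equation}
This gives (i), because $L^1(G)$ has dense image in $\A$ and $s\mapsto\delta_s$ takes compact sets to strictly compact sets.

For (ii), the Leibniz rule $[xu,\xi]=x\cdot[u,\xi]+[x,\xi]\cdot u$ becomes
\begin{equation}\label{eq:leibniz}
[x,\xi]=[xu,\xi]-x\cdot[u,\xi],\qquad\text{for }x\in\M(\A)\text{ and }\xi\in E.
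\end{equation}
If $\xi$ is central, the right-hand side vanishes, and taking $x=\delta_s$ shows that $\xi$ is invariant.

Let $(\xi_i)_i$ be an almost invariant net of unit vectors. The linear maps $a\mapsto[a,\xi_i]$ on $\A$ have norm at most $2$, and by \eqref{eq:basic} they tend to zero at each $f\in C_c(G)$. So they tend to zero uniformly on each compact subset of $\A$, since for every $\varepsilon>0$ such a set lies within $\varepsilon$ of a finite subset of $C_c(G)$. If $S\subset\M(\A)$ is strictly compact, then $Sa$ and $aS$ are norm compact for every $a\in\A$. In particular $Su$ is compact, and $C=\sup_{x\in S}\|x\|$ is finite by the uniform boundedness principle. Now \eqref{eq:leibniz} gives
\[
\sup_{x\in S}\|[x,\xi_i]\|\leq\sup_{a\in Su}\|[a,\xi_i]\|+C\,\|[u,\xi_i]\|\longrightarrow0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a locally compact group, $\E$ a class of Banach spaces and $\A$ a completion of $L^1(G)$. If $G$ has (weak) property $\TE$, then so does $\A$. The converse holds whenever
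\[
\|\pi(f)\|\leq\|f\|_{\A},\qquad\text{for all }\pi\in\Rep_{\E}(G)\text{ and }f\in L^1(G),
\]
and in particular when $\A$ is $F^*_{\E}(G)$, $F_{\E}(G)$ or $L^1(G)$.
\end{thm}

\begin{proof}
Suppose that $G$ has (weak) property $\TE$. By Lemma \ref{lem:key}(i), a strictly almost central net of unit vectors in an essential $\A$-bimodule $E\in\E$ is almost invariant under conjugation, and the invariant vectors supplied by Definition \ref{def:group} are central. So $\A$ has (weak) property $\TE$.

Conversely, suppose that $\A$ has (weak) property $\TE$, and let $(\pi,E)\in\Rep_{\E}(G)$. Put $s\cdot\xi\cdot t=\pi(s)\xi$. The norm hypothesis applies both to $\pi$ and to the trivial representation on $E$, so these actions make $E$ an essential $\A$-bimodule. Its conjugation representation is $\pi$, and any $u\in L^1(G)$ with $\int u=1$ acts on the right as the identity. By Lemma \ref{lem:key}(ii), an almost invariant net of unit vectors is strictly almost central, and the central vectors supplied by Definition \ref{def:algebra} are invariant. So $G$ has (weak) property $\TE$.
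\end{proof}

\begin{rk}
The hypothesis in Lemma \ref{lem:key}(ii) cannot be omitted. Let $C^*(\mathbb R)=C_0(\mathbb R)$ act on the standard basis $(\xi_n)_{n\geq1}$ of $\ell^2$ by $a\cdot\xi_n\cdot b=a(n)\,b(n+1/n)\,\xi_n$. This sequence is almost invariant under conjugation, but $\|[x,\xi_n]\|\to2$ for the multiplier $x(t)=\exp(\mathrm{i}\pi t^2/2)$.
\end{rk}

\section{Property $\TLp$ for $p$-pseudofunction algebras of discrete groups}

We turn to Theorem \ref{B}. The trivial representation need not extend to $F^*_{\lambda_p}(\Gamma)$, so a different bimodule is required. As in \cite{EP}, we take the $L^p$-form of the bimodule of Connes and Jones \cite{ConnesJones}. The isometry $W$ below is the usual one from Fell's absorption principle.

\begin{thm}\label{thm:discrete}
Let $\Gamma$ be a discrete group, let $1\leq p<\infty$, and let $L^p$ be the class of all $L^p$-spaces. Then these conditions are equivalent:
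\begin{enumerate}[(i)]
\item $\Gamma$ has property $\TLp$,
\item $F^*_{L^p}(\Gamma)$ has property $\TLp$,
\item $F^*_{\lambda_p}(\Gamma)$ has property $\TLp$.
\end{enumerate}
For countable $\Gamma$, the same is true for the class of $L^p$-spaces over $\sigma$-finite measure spaces.
\end{thm}

\begin{proof}
Theorem \ref{thm:main} gives (i)$\Leftrightarrow$(ii) and (i)$\Rightarrow$(iii). Assume (iii), and let $\pi$ be a representation on a space $E=L^p(\Omega,\nu)$ in the class. The space $X=\ell^p(\Gamma,E)$ is again in the class, and $\Gamma$ acts on it from both sides by
\[
(s\cdot\eta\cdot r)(t)=\pi(s)\,\eta(s^{-1}tr^{-1}).
\]
In terms of the surjective isometries $(W\eta)(t)=\pi(t)\eta(t)$ and $(J\eta)(t)=\eta(t^{-1})$, the left and right actions of $f\in\ell^1(\Gamma)$ are
\[
W(\lambda_p(f)\otimes\id)W^{-1}\qquad\text{and}\qquad J(\lambda_p(\widetilde f)\otimes\id)J.
\]
Interchanging the sum over $\Gamma$ and the integral over $\Omega$ bounds their norms by $\|\lambda_p(f)\|$ and $\|\lambda_p(\widetilde f)\|$. Thus $X$ is an essential $F^*_{\lambda_p}(\Gamma)$-bimodule, and Lemma \ref{lem:key}(ii) applies with $u=\delta_e$.

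Since $(\Ad(s)\eta)(t)=\pi(s)\eta(s^{-1}ts)$, the maps $\xi\mapsto\delta_e\otimes\xi$ and $\eta\mapsto\eta(e)$ intertwine $\pi$ and $\Ad$. Let $(\xi_i)_i$ be an almost invariant net of unit vectors in $E$. Then $(\delta_e\otimes\xi_i)_i$ is almost invariant, hence strictly almost central. By (iii) there are central, hence invariant, vectors $\eta_i\in X$ with $\|\delta_e\otimes\xi_i-\eta_i\|\to0$. The vectors $\eta_i(e)$ are $\pi$-invariant and $\|\xi_i-\eta_i(e)\|\to0$, which proves (i).
\end{proof}

\begin{rk}\label{rk:scope}
Countability serves only to keep the measure underlying $X$ $\sigma$-finite. The proof of Theorem 4.4 in \cite{EP} works with $\sigma$-finite measures and the same space $X$, and so relies on the same proviso. Also, in contrast with Theorem \ref{thm:main}, the symmetrization is used here: the right action is controlled by $\|\lambda_p(\widetilde f)\|$. We make no claim about (iii)$\Rightarrow$(i) for the non-symmetrized algebra $F_{\lambda_p}(\Gamma)$, a variant mentioned in Remark 4.5 in \cite{EP}.
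\end{rk}

\end{document}
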